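\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\pd}{projdim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}

\begin{document}

\begin{center}
{\bf LINEARLY JOINED LINEAR SPACES, QUADRICS\\ AND ARITHMETICAL RANK}

\medskip
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\bigskip
{\small {\sc Abstract.}
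Let $S$ be a polynomial ring and $\Qcal\subset S$ the ideal of a linearly joined union of linear spaces. Morales \cite{mo} proved that $\ara(\Qcal)=\pd(S/\Qcal)=\cd(\Qcal)$, and that this number determines the connectedness dimension. We give a short proof of the whole theorem, over any field.
\begin{itemize}
\item The depth, the cohomological dimension and the connectedness dimension are obtained by cutting the union in two along a linear space.
\item Quadrics generating $\Qcal$ up to radical are given by the single recursion $q_i=xy_i+q'_{i-1}$. Neither a tableau nor a determinant is needed.
\item The case of square free monomial ideals with a $2$-linear resolution follows, together with an algorithm.
\end{itemize}}

\section{Introduction}

We work in a standard graded polynomial ring $S$ in $n$ variables over a field $K$. The arithmetical rank $\ara(I)$ of an ideal $I\subset S$ is the least number of elements generating $I$ up to radical. It is bounded below by the cohomological dimension $\cd(I)$, the largest $m$ such that $H^m_I(S)\neq0$. Eisenbud, Green, Hulek and Popescu \cite{eghp} showed that the $2$-regular projective algebraic sets are the linearly joined unions of varieties of minimal degree. When there are at least two components, all of them linear, and $K$ is algebraically closed, Morales \cite[Theorem 8]{mo} proved that the defining ideal $\Qcal$ satisfies
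$$\ara(\Qcal)=\cd(\Qcal)=\pd(S/\Qcal)=n-\depth S/\Qcal=n-1-c(S/\Qcal),$$
where $c$ is the connectedness dimension. His result covers the square free monomial ideals with a $2$-linear resolution \cite[Theorem 9]{mo}.

The hard part is to find few enough equations. Morales places the generators of $\Qcal$ in a triangle subject to five conditions \cite[Theorem 7]{mo}, and sums each line, following Schmitt and Vogel \cite{sv}. A new component is inserted on the left or on the right of the triangle. In the second case a further induction, running through the entries already placed, produces a suitable ordered basis of linear forms. For monomial ideals there is another proof, by Barile and Terai \cite{bt}, which Kimura \cite[Section 5]{ki} simplified and extended to all fields. It rests on a theorem about adding a cone to an arbitrary simplicial complex. There one substitutes squares for the variables in the old equations, forms a determinant from their coefficients, and treats two cases separately. The degrees grow along the way, and the lower bound comes from Hochster's formula and a theorem of Lyubeznik.

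In this paper we strengthen the induction hypothesis so that these constructions become unnecessary. We ask of the equations $q_1,\dots,q_r$ that, \emph{for every component}, there be linear forms $y_1,\dots,y_r$ vanishing on it with $q_i\in(y_1,\dots,y_i)$ for all $i$. When a variable $x$ is adjoined, the list of the component that grows tells us how to write the new equations. The list of any other component is updated by putting $x$ in front. This is Theorem~\ref{quadrics}, whose proof uses only linear algebra and prime ideals. The full statement is Theorem~\ref{main}.

Several ingredients are borrowed. Adjoining one variable at a time is common to \cite{mo}, \cite{bt} and \cite{ki}. Our sums are of Schmitt--Vogel type, and our lists play the part of Morales' ordered bases. The closest argument we know is that of Barile \cite[Theorem 1]{ba}. For a particular family of varieties of minimal degree, she carries similar membership conditions through a similar shifted recursion, along one fixed list of variables. What we add is that lists can be carried for all the components at once. For the other invariants we use Mayer--Vietoris sequences, as Morales does, in the manner of the classical connectedness theorems \cite[Chapter 19]{bs}. We cut along a smallest intersection instead of removing the last component, which gives the three invariants from one lemma. No result of \cite{mo}, \cite{bt}, \cite{ki}, \cite{ba} or \cite{eghp} is used in the proofs.

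\section{Linearly joined linear spaces}

Let $E$ be a $K$-vector space of dimension $n$, and $S=K[E^*]$ the polynomial ring on its dual. For a subspace $L\subset E$, let $L^\perp\subset E^*$ be the space of linear forms vanishing on $L$, and $I(L)\subset S$ the prime ideal they generate. In topological statements, $L$ stands for the irreducible closed set $V(I(L))\subset\operatorname{Spec}S$.

\begin{definition} (See \cite{eghp}, \cite{mo}.)
The \emph{joints} of a sequence of subspaces $L_1,\dots,L_l\subset E$ are the spaces
$$N_j=L_j\cap(L_1+\dots+L_{j-1}),\qquad j=2,\dots,l.$$
The sequence is \emph{linearly joined} if for each $j\geq2$ there is an index $p(j)<j$ with $N_j\subset L_{p(j)}$, so that $N_j=L_j\cap L_{p(j)}$. The \emph{ideal} of the sequence is $\Qcal=I(L_1)\cap\dots\cap I(L_l)$.
\end{definition}

Since $N_j$ is irreducible, this is the usual condition $L_j\cap(L_1\cup\dots\cup L_{j-1})=N_j$, written for affine cones. We allow inclusions between the $L_j$.

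If $N_j=L_j$ for some $j\geq 2$, we may delete $L_j$, since it lies in $L_{p(j)}$. If $N_2=L_1$, we may delete $L_1$, since it lies in $L_2$. In both cases the larger space takes over the role of the deleted one, so the sequence stays linearly joined and keeps its ideal. When $\Qcal$ is not prime, repeating these deletions leads to a sequence of the following kind.

\begin{definition}
A linearly joined sequence is \emph{trimmed} if $l\geq2$, $N_2\neq L_1$, and $N_j\neq L_j$ for all $j\geq2$. We then set
$$\rho=\max_{2\leq j\leq l}\codim N_j-1.$$
\end{definition}

Each member of a trimmed sequence strictly contains a joint. Hence
\begin{equation}\label{bounds}
\codim L_j\leq\rho\quad(1\leq j\leq l),\qquad \codim N_j\leq\rho+1\quad(2\leq j\leq l).
\end{equation}

The pairs $\{j,p(j)\}$ are the edges of a tree. Removing one edge has the following effect.

\begin{lemma}\label{cut}
Let $L_1,\dots,L_l$ be linearly joined and $2\leq k\leq l$. The sequence can be partitioned into two linearly joined subsequences, beginning with $L_1$ and $L_k$ respectively, whose joints are the $N_j$ with $j\neq k$, and whose ideals $\fa$, $\fb$ satisfy
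$$\fa\cap\fb=\Qcal,\qquad \fa+\fb=I(N_k).$$
\end{lemma}

\begin{proof}
Put $L_j$ in the second part if $k$ occurs among $j,p(j),p(p(j)),\dots$, and in the first part otherwise. For $j\neq1,k$, the spaces $L_j$ and $L_{p(j)}$ are in the same part. So $L_j$ meets the sum of the earlier members of its part exactly in $N_j$, and both parts are linearly joined. Clearly $\fa\cap\fb=\Qcal$.

Let $U$ and $W$ be the sums of the two parts. The dimension of the sum of a sequence is the total dimension of its members minus that of its joints. Therefore
$$\dim(U\cap W)=\dim U+\dim W-\dim(U+W)=\dim N_k.$$
As $N_k=L_{p(k)}\cap L_k\subset U\cap W$, we get $U\cap W=N_k$. Thus
$$I(N_k)=I(U)+I(W)\subset\fa+\fb\subset I(L_{p(k)})+I(L_k)=I(N_k),$$
and equality holds throughout.
\end{proof}

\subsection{Depth and cohomological dimension}

Recall that $\pd(S/I(L))=\cd(I(L))=\codim L$ for every subspace $L$.

\begin{proposition}\label{homological}
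Let $L_1,\dots,L_l$ be linearly joined. Let $r$ be an integer such that all members have codimension at most $r$ and all joints have codimension at most $r+1$. Then $\pd(S/\Qcal)\leq r$ and $\cd(\Qcal)\leq r$. Both are equalities if some joint has codimension $r+1$.
\end{proposition}

\begin{proof}
We argue by induction on $l$, the case $l=1$ having just been recalled. For $l\geq2$, apply Lemma~\ref{cut} to a joint $N_k$ of largest codimension. Put $\fn=I(N_k)$ and $T_m(I)=\Tor^S_m(S/I,K)$. The exact sequence $0\to S/\Qcal\to S/\fa\oplus S/\fb\to S/\fn\to0$ and the Mayer--Vietoris sequence \cite[3.2.3]{bs} give exact sequences
\begin{gather*}
T_{m+1}(\fa)\oplus T_{m+1}(\fb)\to T_{m+1}(\fn)\to T_m(\Qcal)\to T_m(\fa)\oplus T_m(\fb),\\
H^m_\fa(S)\oplus H^m_\fb(S)\to H^m_\Qcal(S)\to H^{m+1}_\fn(S)\to H^{m+1}_\fa(S)\oplus H^{m+1}_\fb(S).
\end{gather*}
By induction, the terms involving $\fa$ and $\fb$ vanish when their index exceeds $r$. The terms involving $\fn$ vanish when their index exceeds $r+1$. So $T_m(\Qcal)$ and $H^m_\Qcal(S)$ are zero for $m>r$.

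If $\codim N_k=r+1$, take $m=r$. Then $T_r(\Qcal)$ contains $T_{r+1}(\fn)\neq0$, and $H^r_\Qcal(S)$ maps onto $H^{r+1}_\fn(S)\neq0$.
\end{proof}

\subsection{Connectedness dimension}

The number $c(S/\Qcal)$ is the least dimension of a closed set $Z\subset V(\Qcal)$ such that $V(\Qcal)\setminus Z$ is disconnected. Here $\dim\emptyset=-1$.

\begin{proposition}\label{connected}
For a trimmed sequence, $c(S/\Qcal)=n-\rho-1$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{cut} to a joint $N_k$ of the smallest dimension, which is $n-\rho-1$. Then $V(\Qcal)\setminus N_k$ is the disjoint union of its closed subsets $V(\fa)\setminus N_k$ and $V(\fb)\setminus N_k$. Neither is empty, since $L_1$ and $L_k$ have dimension at least $n-\rho$ by \eqref{bounds}.

Conversely, a closed set $Z$ with $\dim Z<n-\rho-1$ contains no joint and no $L_j$. Each $L_j\setminus Z$ is then irreducible, and meets $L_{p(j)}\setminus Z$ if $j\geq2$. So the union of these sets is connected.
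\end{proof}

\subsection{Equations and arithmetical rank}

\begin{definition}
A list of linear forms $y_1,\dots,y_r$ \emph{controls} a list of polynomials $q_1,\dots,q_r$ if $q_i\in(y_1,\dots,y_i)$ for every $i$. Zeros and repetitions are allowed in both lists.
\end{definition}

\begin{theorem}\label{quadrics}
Let $L_1,\dots,L_l\subset E$ be linearly joined. Let $r$ be an integer such that $\codim L_1\leq r$ and all joints have codimension at most $r+1$. Then there are quadratic forms $q_1,\dots,q_r\in S$ such that:
\begin{enumerate}
\item for every $j$, some list of forms in $L_j^\perp$ controls $q_1,\dots,q_r$;
\item $\rad(q_1,\dots,q_r)=\Qcal$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $n+l$. If $l=1$, take $y_1,\dots,y_r$ spanning $L_1^\perp$, and $q_i=y_i^2$. If $l\geq2$ and $L_l=N_l$, then $L_l\subset L_{p(l)}$. In this case take the quadrics of $L_1,\dots,L_{l-1}$, and give $L_l$ the list of $L_{p(l)}$.

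Now let $L_l\neq N_l$, so that $\dim L_l^\perp\leq r$. Choose $e\in L_l\setminus N_l$, and a hyperplane $H=\ker x$ which contains $L_1,\dots,L_{l-1}$ but not $e$. Then $S=S'[x]$, where $S'$ is generated by the linear forms vanishing at $e$. We identify $S'$ with $K[H^*]$ by restriction. Put $L'_j=L_j\cap H$. We have $L_j=L'_j$ for $j<l$, and $L_l=L'_l\oplus Ke$. Hence a linear form of $S'$ vanishing on $L'_j$ vanishes on $L_j$.

The sequence $L'_1,\dots,L'_l$ is linearly joined with the same joints as before, so it satisfies the hypothesis in $H$ with $r-1\geq0$ in place of $r$. By induction we obtain quadrics $q'_1,\dots,q'_{r-1}\in S'$ and, for each $j$, a list $Y_j$ of forms in $L_j^\perp$ controlling them.

From $Y_l$ strike out every form that lies in the span of its predecessors. Extend what is left to a basis of $L_l^\perp$, and append zeros to get a list $y_1,\dots,y_r$. The surviving forms have only moved to the left, so $q'_i\in(y_1,\dots,y_i)$ for $i<r$. With $q'_0=0$, define
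\begin{equation}\label{recursion}
q_i=xy_i+q'_{i-1},\qquad i=1,\dots,r.
\end{equation}

These quadrics are controlled by $y_1,\dots,y_r$, which lie in $L_l^\perp$. For $j<l$ they are controlled by the list $x,Y_j$, which lies in $L_j^\perp$. This proves 1, and shows that all $q_i$ belong to the radical ideal $\Qcal$.

For 2 it remains to see that a prime $\fp$ containing $q_1,\dots,q_r$ contains $\Qcal$.
\begin{itemize}
\item If $x\in\fp$, then $\fp$ contains $q'_1,\dots,q'_{r-1}$. By induction it contains the ideal in $S'$ of some $L'_j$. Together with $x$, that ideal generates $I(L'_j)\supset\Qcal$.
\item If $x\notin\fp$, then $y_1,\dots,y_r$ lie in $\fp$ one after the other. Indeed, if $y_1,\dots,y_{i-1}\in\fp$, then $q'_{i-1}\in\fp$, so $xy_i\in\fp$ and $y_i\in\fp$. Hence $\fp\supset I(L_l)\supset\Qcal$.\qedhere
\end{itemize}
\end{proof}

We can now prove Morales' theorem.

\begin{theorem}\label{main}
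Let $K$ be any field, and $\Qcal\subset S$ the ideal of a linearly joined sequence of linear spaces. Then
$$\ara(\Qcal)=\cd(\Qcal)=\pd(S/\Qcal)=\dim S-\depth S/\Qcal,$$
and $\Qcal$ is generated up to radical by this number of quadratic forms. If $V(\Qcal)$ is not a single linear space, this number is the integer $\rho$ of the trimmed sequence, and
$$c(S/\Qcal)=\dim S-\ara(\Qcal)-1.$$
\end{theorem}

\begin{proof}
We have $\pd(S/\Qcal)=\dim S-\depth S/\Qcal$ by the Auslander--Buchsbaum formula, and $\cd(\Qcal)\leq\ara(\Qcal)$ by \cite[3.3.3]{bs}. If $\Qcal=I(L)$, the four numbers equal $\codim L$, and we take the squares of a basis of $L^\perp$. Otherwise we may assume the sequence trimmed. By \eqref{bounds}, Proposition~\ref{homological} and Theorem~\ref{quadrics} apply with $r=\rho$, and give
$$\rho=\pd(S/\Qcal)=\cd(\Qcal)\leq\ara(\Qcal)\leq\rho.$$
The last formula is then Proposition~\ref{connected}.
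\end{proof}

The formula for $c$ fails for a single linear space, a case tacitly left aside in \cite{mo}.

\begin{remark}
The proof of Theorem~\ref{quadrics} is an algorithm which needs only Gaussian elimination. When the $L_j$ span $E$, it also yields generators of $\Qcal$ itself. Let $\Qcal'\subset S'$ be the ideal of $L'_1,\dots,L'_l$, so that $\Qcal'\subset\Qcal$. Write $f\in\Qcal$ as $f_0+xg$ with $f_0\in S'$. Restriction to $H$ gives $f_0\in\Qcal'$. Then $xg\in I(L_l)$, so $g\in I(L_l)$. Hence
$$\Qcal=\Qcal'S+(xy_1,\dots,xy_r).$$
The $L'_j$ span $H$, so by induction the products $xy_i$ from all the steps generate $\Qcal$. Thus \eqref{recursion} distributes generators of $\Qcal$ over $r$ lines whose sums are the $q_i$. This array serves the same purpose as the triangle of \cite[Theorem 7]{mo}, although it need not have the shape prescribed there.
\end{remark}

\begin{example}
Up to the names of the variables, Examples 1 and 2 of \cite{mo} concern the ideal
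$$\Qcal=(a,b,c)\cap(a,b,v,w)\cap(b,c,t,w-u)\cap(a,c,t-u,v-u)$$
of $K[a,b,c,t,u,v,w]$. The three joints lie in $L_1$ and have codimension $5$, so $\rho=4$. We start inside $L_1$ with $r=1$ and $q_1=0$, and adjoin $c$, $a$, $b$ in turn:
$$\begin{array}{c|l|l}
x&y_1,\dots,y_r&q_1,\dots,q_r\\ \hline
c&v,\ w&cv,\quad cw\\
a&c,\ t,\ w-u&ac,\quad at+cv,\quad a(w-u)+cw\\
b&a,\ c,\ t-u,\ v-u&ba,\quad bc+ac,\quad b(t-u)+at+cv,\\
&&b(v-u)+a(w-u)+cw
\end{array}$$
The last four quadrics generate $\Qcal$ up to radical.
\end{example}

\subsection{Chordal graphs, square free monomial ideals}

Let $\Qcal\subset K[x_1,\dots,x_n]$ be a nonzero ideal generated by square free monomials of degree two. Let $G$ be the graph on $\{1,\dots,n\}$ in which distinct vertices $i,j$ are adjacent when $x_ix_j\notin\Qcal$. We recall two classical results. By Fr\"oberg \cite{fr}, $\Qcal$ has a $2$-linear resolution if and only if $G$ is chordal. By Dirac \cite{di}, the vertices of a chordal graph can be numbered so that, for each $j$, the set $C_j$ of neighbours $i<j$ of $j$ is a clique, possibly empty.

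\begin{corollary}
Let $\Qcal\neq0$ be a square free monomial ideal with a $2$-linear resolution, over any field, and number the variables as above. Then
$$\ara(\Qcal)=\pd(S/\Qcal)=n-\depth S/\Qcal=n-1-\min\{|C_j|:\ |C_j|<j-1\},$$
and \eqref{recursion} computes this number of quadrics generating $\Qcal$ up to radical.
\end{corollary}

\begin{proof}
Let $e_1,\dots,e_n$ be the basis of $E$ dual to the variables, and let $L_j$ be spanned by the $e_i$ with $i\in C_j\cup\{j\}$. Then $L_1+\dots+L_{j-1}$ is spanned by $e_1,\dots,e_{j-1}$, so $N_j$ is spanned by the $e_i$ with $i\in C_j$.

A nonempty clique with largest element $p$ is contained in the clique $C_p\cup\{p\}$. Applied to the nonempty $C_j$, this shows that $L_1,\dots,L_n$ is linearly joined. It also shows that $\Qcal=\bigcap_jI(L_j)$, because a monomial lies outside $\Qcal$ exactly when its support is a clique.

Let $m<n$ be the largest integer such that $\{1,\dots,m\}$ is a clique. Trimming leaves $L_m,\dots,L_n$, whose joints are the $N_j$ with $j>m$. These are the indices for which $|C_j|<j-1$. Now apply Theorem~\ref{main}.
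\end{proof}

\end{document}
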